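\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[A maximum principle for sparse Hilbert transforms]
{A maximum principle for discrete Hilbert transforms on sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Belov,
Mengestie, and Seip describing the bounded weighted discrete Hilbert
transforms on exponentially sparse sequences. The main estimate is
obtained by writing down the equations for the singular vectors of a
finite triangular matrix and summing them up to the index where a
certain product is largest. The proof gives explicit constants and
applies to the modulus of the kernel. As a consequence, the theorem of
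the same authors on splitting into surjective transforms follows from a
simple coloring argument.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this note is the boundedness criterion for discrete
Hilbert transforms that forms the central result of the paper
\cite{BMS} by Yu.~Belov, T.~Mengestie, and K.~Seip. We will show that
its difficult half comes down to two telescoping sums.

Let $\Gamma=(\gamma_n)_{n\ge1}$ be a sequence of distinct complex
numbers which is \emph{sparse}, meaning that
\begin{equation}\label{sparse}
\rho=\inf_{n\ge1}|\gamma_{n+1}|/|\gamma_n|>1 .
\end{equation}
(We allow $\gamma_1=0$.) Let $v=(v_n)$ be a sequence of positive
numbers which is \emph{admissible}, meaning that
\begin{equation}\label{admissible}
\sum_{n=1}^\infty\frac{v_n}{1+|\gamma_n|^2}<\infty .
\end{equation}
Write $\ell^2_v$ for the space of sequences $a=(a_n)$ with
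$\|a\|_v^2=\sum_n|a_n|^2v_n<\infty$. For such $a$ and for $z$ in
$\CC\setminus\Gamma$, both series
\[
Ha(z)=\sum_{n=1}^\infty\frac{a_nv_n}{z-\gamma_n}
\qquad\text{and}\qquad
H^+a(z)=\sum_{n=1}^\infty\frac{|a_n|v_n}{|z-\gamma_n|}
\]
converge. The first is the discrete Hilbert transform of $a$, and the
problem is to decide for which measures $\mu$ it maps $\ell^2_v$
boundedly into $L^2(\CC,\mu)$.

Put $r_0=0$ and $r_n=(|\gamma_n|+|\gamma_{n+1}|)/2$, and cut the plane
into the sets $\Omega_n=\{z:\ r_{n-1}\le|z|<r_n\}$, $n\ge1$. The answer
involves one local and two global quantities:
\begin{gather*}
D=\sup_{n\ge1}\int_{\Omega_n}\frac{v_n\,d\mu(z)}{|z-\gamma_n|^2},\\
B_1=\sup_{k\ge1}\ \sum_{m\le k}v_m\
\sum_{n>k}\int_{\Omega_n}\frac{d\mu(z)}{|z|^2},
\qquad
B_2=\sup_{k\ge1}\ \sum_{m\le k}\mu(\Omega_m)\
\sum_{n>k}\frac{v_n}{|\gamma_n|^2}.
\end{gather*}
The following is Theorem~1.1 of \cite{BMS}, with the constants made
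explicit.

\begin{theorem}\label{main}
Assume \eqref{sparse} and \eqref{admissible}, and let $\mu$ be a
nonnegative measure on $\CC$ with $\mu(\Gamma)=0$. Then
$H:\ell^2_v\to L^2(\CC,\mu)$ is bounded if and only if $D$, $B_1$, and
$B_2$ are finite. In that case $\max(D,B_1/4,B_2/4)\le\|H\|^2$, and
every $a$ in $\ell^2_v$ satisfies
\begin{equation}\label{upper}
\|Ha\|_{L^2(\mu)}\le\|H^+a\|_{L^2(\mu)}\le
\Big(\sqrt D+\frac{4\rho}{\rho-1}\big(\sqrt{B_1}+\sqrt{B_2}\big)\Big)
\|a\|_v .
\end{equation}
\end{theorem}

We keep two easy steps from \cite{BMS}: the test sequences that give
necessity, and the division of the kernel into a diagonal and two
triangular parts. The real work is to estimate the triangular parts.
Both are covered by Lemma~\ref{triangle} below, which is a form of the
two-weight Hardy inequality. Its statement is classical, and the
simplification lies in its proof. This needs no auxiliary weights,
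no Cauchy--Schwarz inequality, no dyadic decomposition, and no
comparison of sums with integrals, and it invokes the hypothesis at a
single index.

We turn next to atomic measures. Given a sequence
$\Lambda=(\lambda_j)$ in $\CC\setminus\Gamma$, its \emph{Bessel weights}
are the numbers
\[
w_j=\Big(\sum_{n=1}^\infty\frac{v_n}{|\lambda_j-\gamma_n|^2}\Big)^{-1}.
\]
Theorem~1.2 of \cite{BMS} may be stated as follows.

\begin{theorem}\label{split}
Assume \eqref{sparse} and \eqref{admissible}, and suppose that
$a\mapsto(Ha(\lambda_j))_j$ is bounded from $\ell^2_v$ to $\ell^2_w$.
Then the indices $j$ can be divided into finitely many sets $J$, for
each of which $a\mapsto(Ha(\lambda_j))_{j\in J}$ maps $\ell^2_v$ onto
$\ell^2_w(J)$.
\end{theorem}

This is a case of the Feichtinger conjecture, which has since been
settled in full by A.~Marcus, D.~Spielman, and N.~Srivastava
\cite{MSS}. The proof in \cite{BMS} sorts the points of $\Lambda$ into
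three types and runs a selection algorithm with four stages. We will
need neither approach. Since \eqref{upper} controls $H^+$, we are in
the setting of the elementary paving argument of K.~Berman, H.~Halpern,
V.~Kaftal, and G.~Weiss \cite{BHKW} for nonnegative matrices.

Section~\ref{hardy} contains the lemma and a comparison with earlier
work, and the two theorems are proved in Sections~\ref{bounded}
and~\ref{splitting}. The invertibility problem, also studied in
\cite{BMS}, is not considered here. As for notation, $\|\cdot\|$ without
a subscript is the unweighted $\ell^2$ norm of a vector or the norm of
an operator, and $T^t$ is the transpose of the matrix $T$.

\section{Triangular matrices and Hardy's inequality}\label{hardy}

\subsection{The maximum principle}

The only tool in the following proof is the fact that the norm of a
finite matrix is a singular value.

\begin{lemma}\label{triangle}
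Let $(p_n)_{n\ge2}$ and $(q_m)_{m\ge1}$ be sequences of nonnegative
numbers, and let $T$ be the matrix with $T_{nm}=p_nq_m$ for $m<n$ and
$T_{nm}=0$ for $m\ge n$. Then
\[
\|T\|^2\le4\sup_{k\ge1}\ \sum_{m\le k}q_m^2\ \sum_{n>k}p_n^2 .
\]
\end{lemma}

\begin{proof}
By monotone convergence, we may replace $T$ by its upper left
$N\times N$ corner, and we may assume that $s=\|T\|>0$. Take real unit
vectors $x$ and $y$ with $Tx=sy$ and $T^ty=sx$, and put
\[
X_n=\sum_{m=1}^{n}q_mx_m,\qquad Y_n=\sum_{m=n+1}^{N}p_my_m ,
\]
so that $X_0=Y_N=0$. The equations for $x$ and $y$ give $sx_n=q_nY_n$
and $sy_{n+1}=p_{n+1}X_n$, whence
\begin{equation}\label{system}
s(X_n-X_{n-1})=q_n^2Y_n,\qquad s(Y_n-Y_{n+1})=p_{n+1}^2X_n
\qquad(1\le n<N).
\end{equation}
Let $M=\max_{1\le n<N}X_nY_n$. Since $\xi^2-\eta^2\le2\xi(\xi-\eta)$
for all real $\xi$ and $\eta$, it follows from \eqref{system} that
\[
s(X_n^2-X_{n-1}^2)\le2Mq_n^2,\qquad s(Y_n^2-Y_{n+1}^2)\le2Mp_{n+1}^2 .
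\]
Summing the first inequality over $n\le k$ and the second over
$n\ge k$, we get
\begin{equation}\label{two}
sX_k^2\le2M\sum_{m\le k}q_m^2,\qquad sY_k^2\le2M\sum_{n>k}p_n^2
\qquad(1\le k<N).
\end{equation}
As $Tx\ne0$, one of these $X_k$ is nonzero, and so $M>0$. Now choose
$k$ with $X_kY_k=M$, multiply the two inequalities in \eqref{two}, and
cancel $M^2$.
\end{proof}

\subsection{Earlier proofs}

Lemma~\ref{triangle} is the discrete quadratic case of a criterion that
goes back to I.~Kac and M.~Krein \cite{KK} and, for general weights, to
G.~Tomaselli \cite{To}, G.~Talenti, and B.~Muckenhoupt \cite{Mu}; see
\cite{FLW,GP} for the history. The constant $4$ is the classical sharp
one.

The shortest earlier self-contained proof known to us is Muckenhoupt's.
A discrete version is written out in \cite{MWW}, and a variant covering
all exponents in \cite{GP}. One inserts a well-chosen fractional power
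of the partial sums of $q_m^2$ and applies the Cauchy--Schwarz
inequality. One then changes the order of summation and estimates two
sums involving fractional powers, using the hypothesis twice at each
index. The argument in \cite{BMS} is of this kind, with an additional
dyadic grouping, and it is carried out separately for the two
triangles. A second family of proofs rests on another inequality, which
must itself be established: the classical Hardy inequality in
\cite{KK,FLW}, and Doob's maximal inequality in the recent paper
\cite{Ka}.

The system \eqref{system} is a discrete Sturm--Liouville equation. The
link between such equations and Hardy's inequality is well known
\cite{To,BG}, as is the use of $\xi^2-\eta^2\le2\xi(\xi-\eta)$ to make a
sum telescope. The step that we have not found in the literature is the
evaluation at a maximum of the product $X_nY_n$, which makes the
singular vectors cancel out.

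We mention also that, for real $\Gamma$ and $\mu$ in the upper
half-plane, boundedness has been characterized without any sparseness
assumption, by means of testing conditions \cite{LSSUW}. That theorem
is much deeper and plays no role here.

\section{The boundedness problem}\label{bounded}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Suppose that $H$ is bounded. Sequences with one nonzero entry give
$D\le\|H\|^2$. For the other two bounds, we use that
$\re\,(1-\zeta)^{-1}\ge1/2$ when $|\zeta|<1$. Fix $k\ge1$.

Let $a_m=1$ for $m\le k$ and $a_m=0$ for $m>k$. If $|z|\ge r_k$, then
\[
|zHa(z)|\ge\re\sum_{m\le k}\frac{v_m}{1-\gamma_m/z}\ge\frac12\|a\|_v^2 .
\]
Dividing by $|z|$, squaring, and integrating, we find that
$\|a\|_v^2\int_{|z|\ge r_k}|z|^{-2}d\mu(z)\le4\|H\|^2$. Thus
$B_1\le4\|H\|^2$.

Let instead $a_m=0$ for $m\le k$ and $a_m=1/\overline{\gamma_m}$ for
$m>k$. This sequence is in $\ell^2_v$ by \eqref{admissible}. If
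$|z|<r_k$, then
\[
|Ha(z)|\ge\re\sum_{m>k}\frac{v_m|\gamma_m|^{-2}}{1-z/\gamma_m}
\ge\frac12\|a\|_v^2 .
\]
Hence $\|a\|_v^2\,\mu(\{|z|<r_k\})\le4\|H\|^2$, and so
$B_2\le4\|H\|^2$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Suppose that $D$, $B_1$, and $B_2$ are finite. Let $T_1$ and $T_2$ be
the strictly lower triangular matrices whose entries for $m<n$ are
\[
(T_1)_{nm}=\Big(\int_{\Omega_n}\frac{d\mu(z)}{|z|^2}\Big)^{1/2}v_m^{1/2},
\qquad
(T_2)_{nm}=\frac{v_n^{1/2}}{|\gamma_n|}\,\mu(\Omega_m)^{1/2}.
\]
These entries are finite because $B_1$ and $B_2$ are, and
Lemma~\ref{triangle} says that $\|T_1\|\le2\sqrt{B_1}$ and
$\|T_2^t\|=\|T_2\|\le2\sqrt{B_2}$.

Put $\theta=(1+\rho)/(2\rho)$ and
$\kappa=1/(1-\theta)=2\rho/(\rho-1)$. By \eqref{sparse}, we have
$|\gamma_m|\le2r_m/(1+\rho)\le\theta r_m$ and
$r_m\le\theta|\gamma_{m+1}|$. So if $z$ is in $\Omega_n\setminus\Gamma$,
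then $|\gamma_m|\le\theta|z|$ for $m<n$ and $|z|\le\theta|\gamma_m|$ for
$m>n$, and therefore
\[
H^+a(z)\le\frac{|a_n|v_n}{|z-\gamma_n|}
+\frac{\kappa}{|z|}\sum_{m<n}|a_m|v_m
+\kappa\sum_{m>n}\frac{|a_m|v_m}{|\gamma_m|}.
\]
(The middle term is absent when $n=1$.) Set $x_m=|a_m|v_m^{1/2}$, so
that $\|x\|=\|a\|_v$. The triangle inequality in $L^2(\Omega_n,\mu)$
gives
\[
\|H^+a\|_{L^2(\Omega_n,\mu)}\le
\sqrt D\,x_n+\kappa\,(T_1x)_n+\kappa\,(T_2^tx)_n .
\]
Taking $\ell^2$ norms with respect to $n$, we arrive at \eqref{upper}.
\end{proof}

\section{Proof of Theorem~\ref{split}}\label{splitting}

\subsection{Passage to a nonnegative matrix}

The transform in question is unitarily equivalent to the operator
between unweighted $\ell^2$ spaces with matrix
\[
U_{jn}=\frac{(w_jv_n)^{1/2}}{\lambda_j-\gamma_n}.
\]
The rows of $U$ are unit vectors, so $UU^*$ has ones on the diagonal.
Define a symmetric matrix $G$ by $G_{ii}=0$ and $G_{ij}=|(UU^*)_{ij}|$
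for $i\ne j$. Theorem~\ref{main} applies with
$\mu=\sum_jw_j\delta_{\lambda_j}$, and \eqref{upper} shows that the
matrix $A=(|U_{jn}|)$ is bounded. Since $G$ is dominated entry by entry
by $AA^t$, it is bounded too. Fix an integer $K>\|G\|$.

It is enough to color the indices with $2K$ colors in such a way that
\begin{equation}\label{goal}
\sum_{i,j}G_{ij}|b_i||b_j|\le\frac12\|b\|^2
\end{equation}
for every vector $b$ whose support is finite and of one color. Indeed,
\eqref{goal} gives $\|U^*b\|^2\ge\|b\|^2/2$. Hence, if $U_J$ consists of
the rows of $U$ in one color class $J$, then $U_JU_J^*$ is invertible,
and $U_J$ is surjective.

\subsection{The coloring}

The argument that follows is that of \cite{BHKW}. We need only color the
first $N$ indices for each $N$, because a subsequence of these colorings
converges pointwise and \eqref{goal} passes to the limit. So we replace
$G$ by its $N\times N$ corner. The vector
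$h=\sum_{l\ge0}(G/K)^l(1,\dots,1)^t$ has positive entries and satisfies
$(Gh)_i\le Kh_i$ for every $i$.

Write $i\sim j$ if $i$ and $j$ have the same color, and choose a
coloring that minimizes $\sum_{i\sim j}G_{ij}h_ih_j$. Changing the color
of a single index $i$ cannot decrease this sum. Thus, of the $2K$ color
classes, the one containing $i$ contributes least to $(Gh)_i$, and
\[
\sum_{j:\ j\sim i}G_{ij}h_j\le\frac{(Gh)_i}{2K}\le\frac{h_i}2 .
\]
Since $2|b_i||b_j|\le|b_i|^2h_j/h_i+|b_j|^2h_i/h_j$ and $G$ is
symmetric, we conclude that
\[
\sum_{i\sim j}G_{ij}|b_i||b_j|\le
\sum_i\frac{|b_i|^2}{h_i}\sum_{j:\ j\sim i}G_{ij}h_j\le\frac12\|b\|^2 .
\]
This proves \eqref{goal} and hence Theorem~\ref{split}. \qed

\end{document}
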